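# On ergodic cocycle perturbations of group actions on III₁ factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every outer action of a countably infinite group $\Gamma$ on a type III$_1$ factor with separable predual has an ergodic cocycle perturbation. If $\Gamma$ is amenable, every action has a cocycle perturbation that preserves a faithful normal state, and in the outer case this perturbation can also be made ergodic. This settles, for discrete groups acting on III$_1$ factors, a question of Marrakchi and Vaes, answered before for state preserving actions of $\mathbb Z$. If $\Gamma$ does not have the Haagerup property, invariant states need not exist.

## 0. Introduction

A *1-cocycle* for an action $\alpha$ of a group $\Gamma$ on a factor $M$ is a map $v:\Gamma\to\mathcal U(M)$ satisfying $v_{gh}=v_g\alpha_g(v_h)$. It defines a new action $\alpha^v_g=\mathrm{Ad}(v_g)\alpha_g$, called a *cocycle perturbation* of $\alpha$. The two actions have the same image in $\mathrm{Out}(M)$ and the same crossed product, but their fixed point algebras and invariant states can be entirely different.

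If $\Gamma$ is finite and $M$ is infinite dimensional, then $\alpha^v$ always has non-scalar fixed points. For infinite $\Gamma$, one can ask whether $\alpha^v$ can be *ergodic*, i.e., have only the scalars as fixed points. We show that this is so for all outer actions on III$_1$ factors. For amenable groups we also obtain an invariant state.

The problem comes from the work of Marrakchi and Vaes [MV24]. They proved that a generic faithful normal state on a III$_1$ factor has trivial centralizer, which is a statement about ergodic cocycle perturbations of the modular flow. They also proved that outer actions of infinite amenable groups on II$_1$ factors have ergodic cocycle perturbations, showed that this can fail for rigid groups, and asked what happens beyond the tracial case. The best answer we know of is due to Isono [I25]. It treats outer, state preserving actions of $\mathbb Z$ on III$_1$ factors with trivial bicentralizer. The last hypothesis has since become automatic, by the theorem of Houdayer and Marrakchi [HM26].

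Our first result covers all amenable groups and does not assume that an invariant state is given.

**0.1. Theorem.** *Let $\alpha$ be an action of a countable amenable group $\Gamma$ on a $\mathrm{III}_1$ factor $M$ with separable predual.*

*$1^\circ$ Some cocycle perturbation of $\alpha$ preserves a faithful normal state.*

*$2^\circ$ If $\Gamma$ is infinite and $\alpha$ is outer, then some cocycle perturbation of $\alpha$ is ergodic and preserves a faithful normal state.*

The proof starts from the idea behind Popa's vanishing cohomology theorem [P18]. To untwist a cocycle action $\sigma$ of an amenable group on a II$_1$ factor, Popa first builds a hyperfinite subfactor that the group normalizes modulo inner automorphisms. He does this by repeating one move. The move *induces* along a finite subset of the group, which gives a diagonal subfactor $x\mapsto\sum_g\sigma_g(x)e_{gg}$, then *reduces* by a projection and amplifies back.

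We observe that this move survives in type III$_1$. The Connes–Størmer transitivity theorem replaces the comparison of projections by the trace, at the cost of an arbitrarily small change of the state (Lemma 1.2). In Section 2 we iterate the move along Rokhlin towers. The states converge, and the centralizer of the limit state in $M\rtimes\Gamma$ contains a hyperfinite algebra from which the cocycle can be read off. Using a hyperfinite equivalence relation to construct lifts is close in spirit to [PSV20] and [FKS22].

For ergodicity we use a Baire category argument, as in [MV24]. The new difficulty is that some $\alpha_g$ may be modular automorphisms up to inner ones, which can create fixed points in every nearby state preserving perturbation. We isolate the central subgroup $\Lambda_0\subset\Gamma$ responsible for this and arrange that it acts exactly by the modular group of the invariant state. Section 3 shows that, under this constraint, ergodicity is generic.

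If one gives up the invariant state, amenability is not needed. This is in contrast with the II$_1$ case.

**0.2. Theorem.** *Every outer action of a countably infinite group on a $\mathrm{III}_1$ factor with separable predual has an ergodic cocycle perturbation.*

We prove this in Section 4 with the same move, now inducing along a sparse subset of $\Gamma$. It produces pure states of the reduced C$^*$-crossed product that are normal on $M$.

In Section 5 we use the Connes–Jones cocycles, as in [P18], to show that the invariant state in Theorem 0.1 is lost for groups without the Haagerup property. We also explain why neither theorem extends as stated to all factors. We do not treat non-discrete groups.

Theorem 0.1.$1^\circ$ uses only classical results. The ergodicity statements also depend on two recent theorems, from [HM26] and [I24], which are stated before Proposition 1.5.

## 1. Preliminaries and notations

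**1.1. Lifts and states.** In Sections 1–4, $M$ is a III$_1$ factor with separable predual and $\alpha$ is an action of a countable group $\Gamma$ on $M$. We let $\mathcal M=M\rtimes\Gamma$, with canonical unitaries $u_g$.

A *lift* of $\Gamma$ is a unitary representation $g\mapsto U_g$ with $U_g\in Mu_g$. Lifts correspond to 1-cocycles through $U_g=v_gu_g$, and then $\mathrm{Ad}(U_g)|_M=\alpha^v_g$.

Normal functionals on $M$ are extended to $\mathcal M$ by the canonical expectation, so they vanish on $Mu_g$ for $g\ne e$. We write $x\varphi x^*=\varphi(x^*\cdot x)$. If $V\in Mu_g$, then $V\varphi V^*$ is again such an extension.

For a faithful normal state $\varphi$ we denote by $\xi_\varphi$ its positive vector in the standard form of $\mathcal M$, by $\sigma^\varphi$ its modular group and by $\mathcal M_\varphi$ its centralizer. We put $\|x\|_\varphi=\|x\xi_\varphi\|$. A unitary $v\in M$ is *$\delta$-central* if $\|v\varphi v^*-\varphi\|\le\delta$.

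The Connes–Størmer theorem [CS78] states that for any normal states $\varphi,\psi$ on $M$ and any $\varepsilon>0$, there is $u\in\mathcal U(M)$ with $\|u\varphi u^*-\psi\|<\varepsilon$. It gives the following form of induction and reduction.

**1.2. Lemma.** *Let $\varphi$ be a faithful normal state on $M$. Let $(m_i)$ be a finite or countable family of positive numbers with sum $1$, and let $h_i\in\Gamma$. For every $\varepsilon>0$ there are isometries $Y_i\in Mu_{h_i}$ such that*
$$\sum_iY_iY_i^*=1,\qquad \Big\|\sum_im_iY_i\varphi Y_i^*-\varphi\Big\|<\varepsilon .$$

*Proof.* Take isometries $s_i\in M$ with $\sum s_is_i^*=1$. Apply the Connes–Størmer theorem to $\varphi$ and the state $\sum_im_i(s_iu_{h_i})\varphi(s_iu_{h_i})^*$. If $u$ is the resulting unitary, put $Y_i=us_iu_{h_i}$. $\square$

The image of $M\ni x\mapsto\sum_iY_ixY_i^*$ is the diagonal subfactor associated with the automorphisms $\alpha_{h_i}$. The lemma places it inside $M$ in a way almost compatible with $\varphi$.

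**1.3. Ultrapowers.** Fix a free ultrafilter $\omega$ on $\mathbb N$ and a faithful normal state $\varphi$ on $M$. Let $M^\omega\subset\mathcal M^\omega$ be the Ocneanu ultrapowers, whose state we still denote by $\varphi$. By [AH14], its modular group acts componentwise on sequences. Moreover, the centralizer
$$N=(M^\omega)_\varphi$$
consists of the classes of bounded sequences with $\lim_\omega\|x_n\varphi-\varphi x_n\|=0$. On $N$ the state is a trace, and we write $\|\ \|_2$ for $\|\ \|_\varphi$.

Unitaries in $N$ lift to sequences of $\delta_n$-central unitaries with $\lim_\omega\delta_n=0$. Hence $y\in\mathcal M$ commutes with $N$ if and only if
$$\lim_{\delta\to0}\ \sup\{\|v^*yv-y\|_\varphi : v\ \ \delta\text{-central}\}=0. \tag{1.3.1}$$

In Lemma 1.2, the state $\varphi'=\sum m_iY_i\varphi Y_i^*$ satisfies $\xi_{\varphi'}Y_i=m_i^{1/2}Y_i\xi_\varphi$. Take a finite family and let $\varepsilon\to0$, so that $\xi_{\varphi'}\to\xi_\varphi$. The resulting sequences define isometries $Y_i\in M^\omega u_{h_i}$ with
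$$\sum_iY_iY_i^*=1,\qquad \sigma^\varphi_t(Y_i)=m_i^{it}Y_i,\qquad \sum_im_iY_i\varphi Y_i^*=\varphi. \tag{1.3.2}$$

**1.4. The modular part of an outer action.** Assume for the rest of this section that $\alpha$ is outer, so that $M'\cap\mathcal M=\mathbb C$. The modular group defines an injective morphism $\mathbb R\to\mathrm{Out}(M)$, with central image and independent of $\varphi$ [C73].

Let $\Lambda$ be the set of $g\in\Gamma$ such that $\alpha_g=\sigma^\varphi_{t(g)}$ in $\mathrm{Out}(M)$ for some $t(g)\in\mathbb R$. By outerness, $\Lambda$ is a central subgroup of $\Gamma$ and $t:\Lambda\to\mathbb R$ is an injective morphism.

For $g\in\Lambda$, let $z_g\in Mu_g$ be a unitary implementing $\sigma^\varphi_{t(g)}$ on $M$, with $z_e=1$. It is unique up to a scalar and lies in $\mathcal M_\varphi$. The automorphism $\sigma^\varphi_{-t(g)}\circ\mathrm{Ad}(z_g)$ of $\mathcal M$ fixes $M$ pointwise. So there is a character $\chi_g$ of $\Gamma$ such that
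$$z_gyz_g^*=\chi_g(h)\,\sigma^\varphi_{t(g)}(y),\qquad y\in M^\omega u_h. \tag{1.4.1}$$
Replacing $\varphi$ by $\psi$ multiplies $z_g$ by $[D\psi:D\varphi]_{t(g)}$, so $\chi_g$ does not depend on the state. Also $\chi_{gg'}=\chi_g\chi_{g'}$. We put
$$\Lambda_0=\{g\in\Lambda:\chi_g=1\}.$$

For $c\in\Lambda_0$, (1.4.1) shows that $z_c$ lies in the center of $\mathcal M_\varphi$. Since $\mathbb T$ is divisible, we can and do choose the scalars so that $c\mapsto z_c$ is a representation of $\Lambda_0$.

We will use the following two theorems, valid for every III$_1$ factor $M$ with separable predual.

**(A)** ([HM26], Theorem C.) The bicentralizer of $\varphi$ is trivial; equivalently, $N'\cap M=\mathbb C$.

**(B)** ([I24], Corollary B, combined with (A).) Let $\theta\in\mathrm{Aut}(M)$ be *pointwise inner*, i.e., $\psi\circ\theta^{-1}$ is unitarily conjugate to $\psi$ for every normal state $\psi$. Then $\theta$ is the composition of an inner and a modular automorphism.

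The next statement belongs to the theory of relative bicentralizers (see [AHHM20], [I24], [M25]). We derive from (A) and (B) the form we need. The convexity argument in the proof is Haagerup's [H87].

**1.5. Proposition.** *$N'\cap M^\omega u_g$ equals $\mathbb Cz_g$ if $g\in\Lambda$, and equals $0$ otherwise.*

*Proof.* By (1.4.1), $z_g$ commutes with $N$. For the converse, put $B_g=N'\cap Mu_g$.

*Fact 1. If $0\ne y\in B_g$, then $g\in\Lambda$ and $y\in\mathbb Cz_g$.*

By (A), $y^*y$ and $yy^*$ are scalars, so we may assume $y$ is unitary. Then $\theta=\mathrm{Ad}(y)|_M$ acts trivially on $N$. Hence the modular groups of $\varphi$ and $\varphi\circ\theta$ both fix $N$ pointwise. Their Connes cocycle lies in $N'\cap M=\mathbb C$, and so $\varphi\circ\theta=\varphi$.

Let $\psi$ be a normal state with support $p$. Choose unitaries $a_n\in M$ with $a_n\varphi a_n^*\to\psi$, and put $w_n=\theta(a_n)a_n^*$. As $m,n\to\infty$, the unitaries $a_m^*a_n$ become arbitrarily central. Therefore
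$$\|(w_n-w_m)a_n\|_\varphi=\|\theta(a_m^*a_n)-a_m^*a_n\|_\varphi\to0 .$$
It follows that $w_np$ converges strongly to a partial isometry $w$, with $w^*w=p$ and
$$w\psi w^*=\lim_n\theta(a_n)\varphi\,\theta(a_n)^*=\psi\circ\theta^{-1}.$$
In particular $ww^*=\theta(p)$. Since $1-p\sim1-\theta(p)$, we can extend $w$ to a unitary.

Thus $\theta$ is pointwise inner, and (B) gives $\theta=\mathrm{Ad}(a)\sigma^\varphi_t$. Then $a\in N'\cap M=\mathbb C$, which proves Fact 1.

*Fact 2. For $y\in Mu_g$ and $\delta>0$, the strongly closed convex hull $C_\delta$ of $\{v^*yv: v\ \ \delta\text{-central}\}$ meets $B_g$.*

Let $y_\delta\in C_\delta$ have minimal $\|\ \|_\varphi$-norm $r_\delta$. Then $\|y'-y_\delta\|_\varphi^2\le\|y'\|_\varphi^2-r_\delta^2$ for all $y'\in C_\delta$. As $\delta\downarrow0$, the numbers $r_\delta$ increase to a limit $r$. So $y_\delta$ converges to some $y_0\in\bigcap_\delta C_\delta$ of norm $r$.

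If $v$ is $\delta$-central, then $v^*y_0v\in C_{2\delta}$ and $\|v^*y_0v\|_\varphi^2\le r^2+\delta\|y\|^2$. Hence
$$\|v^*y_0v-y_{2\delta}\|_\varphi^2\le r^2-r_{2\delta}^2+\delta\|y\|^2 .$$
By (1.3.1), $y_0\in B_g$.

Finally, let $(y_n)$ represent an element of $N'\cap M^\omega u_g$. By Fact 2 there are $1/n$-central unitaries $v_n$ with
$$\|v_n^*y_nv_n-y_n\|_\varphi\ge\mathrm{dist}_\varphi(y_n,B_g)-1/n .$$
The left side tends to $0$ along $\omega$. Since $\dim B_g\le1$, the element belongs to $B_g$. $\square$

Let $\mathcal A$ and $\mathcal A^\omega$ be the linear spans of $\bigcup_gMu_g$ and $\bigcup_gM^\omega u_g$, respectively. For $a\in\mathcal A^\omega$ put
$$\mathcal E(a)=\sum_{d\in\Lambda}\varphi(z_d^*a)z_d .$$
This is a finite sum, and it commutes with $N$.

**1.6. Corollary.** *For every finite $X\subset\mathcal A^\omega$ and $\eta>0$, there are $w_1,\dots,w_p\in\mathcal U(N)$ such that*
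$$\Big\|\frac1p\sum_kw_k^*aw_k-\mathcal E(a)\Big\|_\varphi<\eta,\qquad a\in X .$$

*Proof.* We may assume that each $a\in X$ lies in a single $M^\omega u_g$. Conjugation defines a unitary representation of $\mathcal U(N)$ on $\bigoplus_XL^2(\mathcal M^\omega,\varphi)$. The closed convex hull of the orbit of $(a)_{a\in X}$ contains an invariant vector.

The $a$-component of this vector is bounded, so it lies in $N'\cap M^\omega u_g$. If $g\in\Lambda$, it has the same inner product with $z_g$ as $a$. By 1.5 it equals $\mathcal E(a)$. $\square$

## 2. Invariant states for actions of amenable groups

In this section $\Gamma$ is amenable. If $\alpha$ is outer, $\Lambda_0$ is as in 1.4. Otherwise we put $\Lambda_0=\{e\}$, $t(e)=0$ and $z_e=1$.

**2.1. Definition.** A pair $(U,\varphi)$, consisting of a lift of $\Gamma$ and a faithful normal state on $M$, is *admissible* if
$$U_g\in\mathcal M_\varphi\quad(g\in\Gamma),\qquad \mathrm{Ad}(U_c)|_M=\sigma^\varphi_{t(c)}\quad(c\in\Lambda_0).$$

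The next theorem contains Theorem 0.1.$1^\circ$.

**2.2. Theorem.** *Admissible pairs exist.*

*Proof.* Take a free probability measure preserving action of $\Gamma/\Lambda_0$ on a standard space $(Z,\mu)$, and view it as an action of $\Gamma$. By the Ornstein–Weiss theorem ([OW80], [CFW81]), its orbit equivalence relation is, almost everywhere, an increasing union of Borel equivalence relations $\mathcal R_n$ with finite classes. We take $\mathcal R_0$ to be equality, and we ignore null sets.

*Fact 1. There are countable sets $I_n$ and, for $i\in I_n$, sets $B_i\subset Z$ of measure $m_i>0$ and finite sets $F_i\subset\Gamma$, such that:*

*(a) The sets $sB_i$, for $i\in I_n$ and $s\in F_i$, partition $Z$. The $\mathcal R_n$-classes are the sets $F_ix$ with $x\in B_i$. The set $I_0$ has one element, with $B=Z$ and $F=\{e\}$.*

*(b) For $i\in I_n$ there is $J(i)\subset I_{n+1}\times\Gamma$ with $B_i=\bigsqcup_{(j,h)\in J(i)}hB_j$. For $j\in I_{n+1}$, the set $F_j$ is the disjoint union of the sets $F_ih$ over all $i,h$ with $(j,h)\in J(i)$.*

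Suppose stage $n$ is constructed, and choose a Borel transversal for $\mathcal R_{n+1}$. The class of a point $x$ of this transversal is a finite disjoint union of $\mathcal R_n$-classes $F_ihx$ with $hx\in B_i$. Choose the finitely many pairs $(i,h)\in I_n\times\Gamma$ in a Borel way, and partition the transversal according to this finite set of pairs. The non-null pieces are the sets $B_j$, and the pairs define $F_j$ and $J(i)$. This proves Fact 1.

Note that distinct elements of $F_i$ are distinct modulo $\Lambda_0$.

*Fact 2. There are a faithful normal state $\varphi$ on $M$ and, for each $n$, systems of matrix units $\{f^i_{s,s'}\}_{s,s'\in F_i}\subset\mathcal M_\varphi$, $i\in I_n$, such that*
$$f^i_{s,s'}\in Mu_{ss'^{-1}},\qquad \sum_{i\in I_n}\sum_{s\in F_i}f^i_{s,s}=1,\qquad \varphi(f^i_{s,s})=m_i,$$
$$f^i_{s,s'}=\sum_{(j,h)\in J(i)}f^j_{sh,s'h}. \tag{2.2.1}$$

Fix a faithful normal state $\varphi_0$ on $M$. For $i\in I_n$, the numbers $m_j/m_i$ with $(j,h)\in J(i)$ have sum $1$. Lemma 1.2 gives isometries $Y_{j,h}\in Mu_h$, whose range projections have sum $1$, such that
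$$\Big\|\sum_{(j,h)\in J(i)}\frac{m_j}{m_i}\,Y_{j,h}\varphi_0Y_{j,h}^*-\varphi_0\Big\|\le2^{-n}.$$

Define isometries $V_{i,s}\in Mu_s$ recursively. At stage $0$ take $V=1$, and then put
$$V_{j,sh}=V_{i,s}Y_{j,h},\qquad s\in F_i,\ (j,h)\in J(i).$$
At each stage their range projections have sum $1$. Let
$$\varphi_n=\sum_{i\in I_n}\sum_{s\in F_i}m_iV_{i,s}\varphi_0V_{i,s}^*,\qquad f^i_{s,s'}=V_{i,s}V_{i,s'}^* .$$
Since $\sum_im_i|F_i|=1$, each $\varphi_n$ is a state and $\|\varphi_{n+1}-\varphi_n\|\le2^{-n}$. Let $\varphi$ be the limit, which is a normal state.

The matrix units of stage $n$ commute with $\varphi_n$ and satisfy (2.2.1). They therefore commute with $\varphi_k$ for every $k\ge n$, and $\varphi_k(f^i_{s,s})=m_i$. The same then holds for $\varphi$.

In particular, the matrix units commute with the support $p\in M$ of $\varphi$. Choose an isometry $b\in M$ with $bb^*=p$. Replacing each $f$ by $b^*fb$, and $\varphi$ by $b^*\varphi b$, makes the state faithful and preserves the other properties. This proves Fact 2.

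Now let $z_c$, for $c\in\Lambda_0$, be the unitaries associated with this state $\varphi$. They form a representation of $\Lambda_0$ in the center of $\mathcal M_\varphi$. For $g\in\Gamma$ put
$$U_g^{(n)}=\sum_{i\in I_n}\ \sum_{\substack{s,s'\in F_i\\ s^{-1}gs'\in\Lambda_0}}f^i_{s,s'}\,z_{s^{-1}gs'} .$$
In the inner sum, each of $s,s'$ determines the other. Since $\Lambda_0$ is central, $U^{(n)}_g$ is a partial isometry in $Mu_g\cap\mathcal M_\varphi$. By (2.2.1), $U_g^{(n+1)}$ extends $U_g^{(n)}$.

Both support projections of $U_g^{(n)}$ have $\varphi$-value $\mu\{x:(gx,x)\in\mathcal R_n\}$, which tends to $1$. So $U^{(n)}_g$ converges to a unitary $U_g\in Mu_g\cap\mathcal M_\varphi$.

The formula gives $U_gU_{g'}f^i_{s,s}=U_{gg'}f^i_{s,s}$ whenever $g's$ and $gg's$ belong to $F_i\Lambda_0$. At stage $n$, the sum of these projections $f^i_{s,s}$ has $\varphi$-value tending to $1$. Hence $U$ is a representation. Finally, $U_c=z_c$ for $c\in\Lambda_0$, so $(U,\varphi)$ is admissible. $\square$

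## 3. Ergodic perturbations with an invariant state

In this section $\Gamma$ is infinite and amenable, and $\alpha$ is outer. Let $\mathcal X$ be the set of admissible pairs, with the strong topology on each $U_g$ and the norm topology on $\varphi$.

The faithful normal states form a $G_\delta$ in the space of normal states. The conditions in 2.1 are closed, because $\sigma_t^\varphi$ depends continuously on $\varphi$. Thus $\mathcal X$ is a Polish space, and it is non-empty by 2.2. Theorem 0.1.$2^\circ$ therefore follows from the next result.

**3.1. Theorem.** *The pairs $(U,\varphi)\in\mathcal X$ for which $\mathrm{Ad}(U)$ is ergodic on $M$ form a comeager subset of $\mathcal X$.*

For an admissible pair $(U,\varphi)$ we write $\beta_g=\mathrm{Ad}(U_g)$, both on $M$ and on $M^\omega$. We let $P=M^\beta$. We denote by $E$ the $\varphi$-preserving expectation of $M$ onto $P$, as well as its componentwise extension $M^\omega\to P^\omega$. Then $E\circ\beta_g=E$ and $E(N)\subset N$. By admissibility, $\Lambda_0$ acts trivially on $N$.

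**3.2. Lemma.** *If $a\in P$, then $\mathcal E(a)=\varphi(a)$, and $\mathcal E(aU_d)=0$ for all $d\in\Gamma\setminus\Lambda_0$.*

*Proof.* Only the case $d\in\Lambda\setminus\Lambda_0$ needs an argument. Each $U_h$ lies in $\mathcal M_\varphi$ and commutes with $aU_d$. By (1.4.1), $U_h^*z_d^*U_h=\overline{\chi_d(h)}z_d^*$. Hence $\varphi(z_d^*aU_d)=\overline{\chi_d(h)}\varphi(z_d^*aU_d)$ for every $h$. As $\chi_d\neq1$, this number is $0$. $\square$

**3.3. Lemma.** *Let $X\subset\mathcal A^\omega$ be finite and $\eta>0$. There are $v_1,\dots,v_m\in\mathcal U(N)$ such that, for all $a\in X$,*
$$\Big\|\frac1m\sum_jv_j^*av_j-\mathcal E(a)\Big\|_\varphi<\eta,\qquad\Big\|\frac1m\sum_jv_jav_j^*-\mathcal E(a)\Big\|_\varphi<\eta,$$
*and such that $\frac1m\sum_j\|E(v_j)\|_2^2<\eta$.*

*Proof.* Take $w_1,\dots,w_p$ from 1.6. For any $w\in\mathcal U(N)$, the family $\{v_j\}=\{w_kww_l^*\}_{k,l}$ satisfies the first two inequalities. Indeed, conjugation by $\mathcal U(N)$ is isometric and fixes $\mathcal E(a)$. It remains to arrange the last inequality.

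*Case 1: $\Lambda_0=\{e\}$.* Choose a finite $H\subset\Gamma$ with $|H|>2/\eta$. Include in $X$ the elements $U_{h^{-1}k}$ for $h,k\in H$, use the tolerance $\eta/2$, and take $w=1$. By 3.2,
$$\frac1m\sum_j\|E(v_j)\|_2^2\le\frac1m\sum_j\Big\|\frac1{|H|}\sum_{h\in H}\beta_h(v_j)\Big\|_2^2=\frac1{|H|^2}\sum_{h,k\in H}\varphi\Big(U_h\Big(\frac1m\sum_jv_j^*U_{h^{-1}k}v_j\Big)U_k^*\Big)<\eta .$$

*Case 2: there is $c\in\Lambda_0\setminus\{e\}$.* Put $t_0=t(c)\ne0$. For an integer $q\ge1$, apply (1.3.2) with $h_1=h_2=e$ and $m_1/m_2=\exp(\pi/(qt_0))$.

The unitary $Y_1Y_2^*+Y_2Y_1^*$ is sent to its negative by $\sigma^\varphi_{qt_0}$, and it moves $\varphi$ by $2|m_1-m_2|$ in norm. Passing to representatives, we get $\delta_q$-central unitaries $w^{(q)}\in M$, with $\delta_q\to0$, such that
$$\|\sigma^\varphi_{qt_0}(w^{(q)})+w^{(q)}\|_\varphi\le1/q .$$

Let $(w_{k,n})_n$ represent $w_k$. Choose integers $q_n\to\infty$ along $\omega$ so slowly that
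$$\lim_\omega\|\sigma^\varphi_{q_nt_0}(w_{k,n})-w_{k,n}\|_\varphi=0,\qquad k=1,\dots,p .$$
Put $w=(w^{(q_n)})_n\in\mathcal U(N)$.

The sequence $\sigma^\varphi_{q_nt_0}=\beta_c^{q_n}$ defines an automorphism $\theta$ of $M^\omega$. It satisfies $E\circ\theta=E$, $\theta(w_k)=w_k$ and $\theta(w)=-w$. Hence $E(w_kww_l^*)=0$ for all $k,l$. $\square$

*Proof of Theorem 3.1.* For $x\in M$ and $(U,\varphi)\in\mathcal X$, put $f_x(U,\varphi)=\|E(x)\|_\varphi$. By the mean ergodic theorem, this is the infimum of $\|\ \|_\varphi$ over all convex combinations of the elements $U_gxU_g^*$. So $f_x$ is upper semicontinuous, and its points of continuity form a comeager set.

We have $|f_x-f_{x'}|(U,\varphi)\le\|x-x'\|_\varphi$. Using a countable strongly dense subset of the unit ball, we see that on a comeager set all the functions $f_x$ are continuous.

Fix a pair $(U,\varphi)$ in this set and suppose that $P\ne\mathbb C$. Since $P$ is globally invariant under $\sigma^\varphi$, it contains a $\sigma^\varphi$-analytic element $x$ with $\varphi(x)=0$ and $\|x\|_\varphi=1$. By analyticity there is $\kappa\ge\|x\|$ such that
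$$\|[b,x]\|_\varphi\le2\kappa\|b\|_2,\qquad b\in N. \tag{3.1.1}$$
Put $L=112\kappa$ and $s=1/(8\kappa L^2)$.

*Fact 1. There are a finite set $K\subset\Gamma$ and $\delta>0$ such that every $u\in\mathcal U(N)$ satisfies*
$$\|(1-E)(u^*xu)\|_\varphi^2\le\frac{s^2}{64}+\delta^{-2}\sum_{g\in K}\|\beta_g(u)-u\|_2^2. \tag{3.1.2}$$

By continuity, $f_x^2>1-s^2/64$ on a neighborhood of $(U,\varphi)$. We may take it of the form $\|\varphi'-\varphi\|<\delta$ and $\|U_g'-U_g\|_\varphi<\delta$ for $g\in K$.

Suppose $\|\beta_g(u)-u\|_2<\delta$ for all $g\in K$, and lift $u$ to unitaries $a_n\in M$. The pairs $(a_nUa_n^*,a_n\varphi a_n^*)$ are admissible, and they lie in this neighborhood for $\omega$-almost all $n$. The value of $f_x$ at such a pair is $\|E(a_n^*xa_n)\|_\varphi$. Since $\|u^*xu\|_\varphi=1$, the left side of (3.1.2) is at most $s^2/64$. For any other $u$ the left side is at most $1$, so (3.1.2) holds in all cases.

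Next we construct almost invariant elements that are far from commuting with $x$. For a random element $b$ we write $|\!|\!|b|\!|\!|=(\mathbb E\|b\|_\varphi^2)^{1/2}$.

*Fact 2. For every $\gamma>0$ there is a random self-adjoint element $Y\in N$ such that*
$$\mathbb E\,\varphi(Y^4)\le49,\qquad |\!|\!|[Y,x]|\!|\!|\ge\tfrac34,\qquad |\!|\!|E(Y)|\!|\!|\le\gamma,\qquad |\!|\!|\beta_g(Y)-Y|\!|\!|\le\gamma\quad(g\in K).$$

By amenability, choose a finite $F\subset\Gamma$ that maps injectively onto a set $\bar F\subset\Gamma/\Lambda_0$ with $|g\bar F\triangle\bar F|\le\gamma^2|F|/8$ for $g\in K$. Apply 3.3 to the elements
$$aU_{h^{-1}k},\qquad a\in\{1,x,x^*x\},\quad h,k\in F\cup KF,$$
with $\eta$ as small as we please. Let $\zeta_1,\dots,\zeta_m$ be independent and uniformly distributed on $\mathbb T$. Put
$$y_j=(m|F|)^{-1/2}\sum_{h\in F}\beta_h(v_j),\qquad y=\sum_j\zeta_jy_j,\qquad Y=y+y^* .$$

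For $a\in\{1,x,x^*x\}$ we have
$$\sum_jy_j^*ay_j=\frac1{|F|}\sum_{h,k\in F}U_h\Big(\frac1m\sum_jv_j^*aU_{h^{-1}k}v_j\Big)U_k^* .$$
By 3.2, this is within $|F|\eta$ of $\varphi(a)$ in $\|\ \|_\varphi$. In the same way, $\sum_jy_jy_j^*$ is within $|F|\eta$ of $1$.

Expanding the fourth moment in the tracial algebra $N$ gives
$$\mathbb E\,\varphi((y^*y)^2)\le\Big\|\sum_jy_j^*y_j\Big\|_2^2+\Big\|\sum_jy_jy_j^*\Big\|_2^2\le3 .$$
Hence $\mathbb E\,\varphi(Y^4)\le48$.

The variables $\zeta_j,\bar\zeta_j$ are orthonormal, so
$$|\!|\!|[Y,x]|\!|\!|^2\ge\sum_j\|[y_j,x]\|_\varphi^2\ge\varphi\Big(\sum_jy_j^*x^*xy_j\Big)-2\Big|\varphi\Big(x^*\sum_jy_j^*xy_j\Big)\Big|\ge1-3|F|\eta .$$

Since $E(y_j)=(|F|/m)^{1/2}E(v_j)$, we also get $|\!|\!|E(Y)|\!|\!|^2\le4|F|\eta$.

Finally, $\beta_h(v_j)$ depends only on the class of $h$ modulo $\Lambda_0$. For $h,k\in F\cup KF$ in different classes, 3.2 gives
$$\Big|\frac1m\sum_j\varphi(\beta_h(v_j)^*\beta_k(v_j))\Big|<\eta .$$
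Therefore $|\!|\!|\beta_g(y)-y|\!|\!|^2\le|g\bar F\triangle\bar F|/|F|+4|F|\eta$ for $g\in K$. Taking $\eta$ small enough proves Fact 2.

We now derive a contradiction. Let $Y_L$ be the truncation of $Y$ to $[-L,L]$, and put $u=\exp(isY_L)$. Since $|Y-Y_L|\le Y^2/L$, we have $|\!|\!|Y-Y_L|\!|\!|\le7/L$.

Functional calculus by a Lipschitz function is Lipschitz for $\|\ \|_2$ on self-adjoint elements, with the same constant. Hence $|\!|\!|\beta_g(u)-u|\!|\!|\le s\gamma$ for $g\in K$. Taking expectations in (3.1.2) gives
$$|\!|\!|(1-E)(u^*xu)|\!|\!|^2\le s^2\big(1/64+|K|\gamma^2\delta^{-2}\big). \tag{3.1.3}$$

On the other hand,
$$\|u^*xu-x+is[Y_L,x]\|\le2s^2L^2\kappa=s/4 .$$
As $x\in P$, we have $(1-E)[Y_L,x]=[(1-E)Y_L,x]$. By (3.1.1) and Fact 2,
$$|\!|\!|(1-E)(u^*xu)|\!|\!|\ge s\Big(\frac34-2\kappa\gamma-\frac{14\kappa}L\Big)-\frac s4=s\Big(\frac38-2\kappa\gamma\Big).$$
For small $\gamma$ this contradicts (3.1.3). Thus $P=\mathbb C$. $\square$

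## 4. Ergodic perturbations for arbitrary groups

In this section $\Gamma$ is any countably infinite group and $\alpha$ is outer. Let $A\subset\mathcal M$ be the norm closure of $\mathcal A$, i.e., the reduced C$^*$-crossed product.

Associate with a normal state $\psi$ on $\mathcal M$ the family $(\psi(\,\cdot\,u_g))_g\in(M_*)^\Gamma$. Let $\mathcal S$ be the closure of the set of these families in the product of the norm topologies. This is a Polish space.

Each point of $\mathcal S$ is a state $\psi$ on $A$, and $\psi\mapsto\psi(a)$ is continuous for every $a\in A$. The GNS representation $(\pi_\psi,\mathcal H_\psi,\Omega_\psi)$ is normal on $M$, and $\mathcal H_\psi$ is separable.

**4.1. Theorem.** *The pure states of $A$ form a comeager subset of $\mathcal S$.*

We first deduce Theorem 0.2 from this statement.

*Proof of Theorem 0.2.* Take a pure $\psi\in\mathcal S$. Since $M$ is a type III factor, we may identify $\pi_\psi|_M$ with the standard representation of $M$. Let $J$ be the modular conjugation and $W_g$ the canonical implementation of $\alpha_g$.

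The unitary $\pi_\psi(u_g)W_g^*$ commutes with $M$. Hence $J\pi_\psi(u_g)J=v_gW_g$ for some $v_g\in\mathcal U(M)$. The left side is a representation, so $v$ is a 1-cocycle.

If $x\in M$ is fixed by $\alpha^v$, then $JxJ$ commutes with $M$ and with every $\pi_\psi(u_g)$. By irreducibility, $x$ is a scalar. $\square$

The proof of 4.1 is modeled on the density and excision theorems for pure states of C$^*$-algebras ([G60], [AAP86]). The point is to excise while keeping the restriction to $M$ almost fixed in norm. Fix a faithful normal state $\varphi$ on $M$.

**4.2. Lemma.** *Let $X\subset\mathcal A$ and $K\subset\Gamma$ be finite, and let $\varepsilon>0$. There is an isometry $S\in\mathcal A$ such that:*

*(i) $\|S^*aS-\varphi(a)\|_\varphi<\varepsilon$ for all $a\in X$;*

*(ii) $|\varphi(S^*xu_gS)-\varphi(xu_g)|\le\varepsilon\|x\|$ for all $x\in M$ and $g\in K$.*

*Proof.* We may assume that $e\in K$ and that $\|a\|\le1$ for $a\in X$. Let $D$ be the finite set of $d\in\Lambda\setminus\{e\}$ that occur in the Fourier expansion of some $a\in X$. Fix $\eta>0$ and $n\in\mathbb N$.

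Consider the probability vector $\mu_k=(kH_r)^{-1}$, $1\le k\le r$, where $H_r=\sum_{k\le r}1/k$. These are the weights of the embezzling states of [vDH03]. For $t\ne0$, the partial sums of $\sum_kk^{-1-it}$ are bounded. Since $t(d)\neq0$ for $d\in D$, we can fix $r$ such that
$$\Big|\sum_k\mu_k^{1+it(d)}\Big|<\eta/2,\qquad d\in D .$$

By the pigeonhole principle, there is an infinite subset of $\Gamma$ on which each $\chi_d$, $d\in D$, oscillates by less than $\eta/2$. Choose in this subset elements $h_{ik}$, for $i\le n$ and $k\le r$, such that
$$h_{jl}\notin Kh_{ik}\quad\text{whenever }(j,l)\ne(i,k). \tag{4.2.1}$$

Apply (1.3.2) to obtain isometries $T_1,\dots,T_n\in M^\omega$ with weights $1/n$. For each $i$, apply it again to obtain isometries $Y_{ik}\in M^\omega u_{h_{ik}}$ with weights $\mu_k$.

The maps $\Psi_i(y)=\sum_k\mu_kY_{ik}^*yY_{ik}$ are unital, completely positive and $\varphi$-preserving. They are therefore contractive for $\|\ \|_\varphi$. By (1.4.1),
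$$\Psi_i(z_d)=\Big(\sum_k\mu_k^{1+it(d)}\chi_d(h_{ik})\Big)z_d,\qquad\text{so}\quad\|\Psi_i(z_d)\|<\eta\quad(d\in D). \tag{4.2.2}$$

Let $w_1,\dots,w_p$ be given by 1.6 for the set $\{T_i^*aT_i:a\in X,\ i\le n\}$ and the tolerance $\eta$. Choose $v_1,\dots,v_n$ uniformly from this list, and choose $\zeta_{ik}$ uniformly in $\mathbb T$, all independently.

The isometries $R_{ik}=T_iv_iY_{ik}$ have mutually orthogonal ranges. Hence
$$S=\sum_{i,k}(\mu_k/n)^{1/2}\zeta_{ik}R_{ik}$$
is an isometry in $\mathcal A^\omega$. For $a\in X$, we split $S^*aS$ into its off-diagonal and diagonal parts.

The off-diagonal terms carry the variables $\bar\zeta_{jl}\zeta_{ik}$, which are orthonormal and have mean zero. The expected squared norm of their sum is
$$\sum_{(j,l)\ne(i,k)}\frac{\mu_k\mu_l}{n^2}\,\mathbb E\|R_{jl}^*aR_{ik}\|_\varphi^2\le\frac1n\sum_{i,k}\frac{\mu_k}n\,\mathbb E\|aR_{ik}\|_\varphi^2\le\frac1n .$$

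The diagonal part is $\frac1n\sum_i\Psi_i(v_i^*T_i^*aT_iv_i)$. This is an average of $n$ independent contractions, so its variance is at most $1/n$.

The mean of the $i$-th contraction is within $\eta$ of $\Psi_i(\mathcal E(T_i^*aT_i))$. By (4.2.2), the latter is within $|D|\eta$ of $\varphi(T_i^*aT_i)$. Also $\frac1n\sum_i\varphi(T_i^*aT_i)=\varphi(a)$. Altogether,
$$\mathbb E\,\|S^*aS-\varphi(a)\|_\varphi^2\le\frac2n+(1+|D|)^2\eta^2 .$$
Taking $n$ large and $\eta$ small, we can fix a realization of $S$ that satisfies (i).

Represent $T_i$ and $Y_{ik}$ by the sequences coming from 1.2, and each $v_i$ by a sequence of unitaries. This represents $S$ by isometries $S_\nu\in\mathcal A$, which satisfy (i) for $\omega$-almost all $\nu$.

Let $x\in M$ and $g\in K$. By (4.2.1), $\varphi(S_\nu^*xu_gS_\nu)=0$ if $g\ne e$, and only the diagonal terms contribute if $g=e$. So the restriction of $S_\nu\varphi S_\nu^*$ to $M$ is
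$$\sum_{i,k}\frac{\mu_k}nR_{ik,\nu}\varphi R_{ik,\nu}^* .$$
This converges to $\varphi$ in norm along $\omega$. Thus (ii) also holds for $\omega$-almost all $\nu$. $\square$

*Proof of Theorem 4.1.* Let $X\subset\mathcal A$ be finite and $\varepsilon>0$. Denote by $O(X,\varepsilon)$ the set of $\psi\in\mathcal S$ for which there is a contraction $T\in A$ with
$$\|\pi_\psi(Ta)\Omega_\psi-\psi(a)\Omega_\psi\|<\varepsilon,\qquad a\in X .$$
This set is open. We claim that it is dense.

The states $\psi_0=b\varphi b^*$, with $b\in\mathcal A$ and $\varphi(b^*b)=1$, are dense in $\mathcal S$. Fix one of them. Apply 4.2 to $\{b^*ab:a\in X\cup\{1\}\}$, with a large finite $K$ and a small tolerance $\varepsilon'$. Put
$$C=bS,\qquad\psi=C\varphi C^*/\varphi(C^*C).$$

For fixed $g$, the element $b^*xu_gb$ has Fourier support in a finite set independent of $x\in M$. Its coefficients are bounded by a constant times $\|x\|$. By (ii), $\psi$ is therefore as close to $\psi_0$ in $\mathcal S$ as we wish.

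Let $f(\lambda)=1/\max(1,\lambda)$, and consider the contraction $T=Cf(C^*C)C^*\in A$. By (i),
$$\|(C^*aC-\psi_0(a))\xi_\varphi\|<\varepsilon',\qquad\|(f(C^*C)-1)\xi_\varphi\|\le\|(C^*C-1)\xi_\varphi\|<\varepsilon' .$$
Hence
$$\|TaC\xi_\varphi-\psi_0(a)C\xi_\varphi\|\le\|b\|(1+\|a\|)\varepsilon' .$$
The vector $C\xi_\varphi/\|C\xi_\varphi\|$ implements $\psi$. So $\psi\in O(X,\varepsilon)$ for suitable $K$ and $\varepsilon'$, proving the claim.

Let $\{x_k\}$ be strongly dense in the unit ball of $M$. A comeager set of $\psi\in\mathcal S$ belongs to $O(X,1/n)$ for all $n$ and all finite $X\subset\{x_ku_g\}_{k,g}$.

For such a $\psi$, the vectors $\pi_\psi(x_ku_g)\Omega_\psi$ are total. The projection onto $\mathbb C\Omega_\psi$ is therefore a strong limit of contractions in $\pi_\psi(A)$. Any operator in $\pi_\psi(A)'$ then acts as a scalar on the cyclic vector $\Omega_\psi$, and so is a scalar. Thus $\psi$ is pure. $\square$

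## 5. Obstructions

The following example shows that one cannot add an invariant state to the conclusion of Theorem 0.2. It uses the cocycles of [CJ85] in the same way as Section 4 of [P18].

**5.1. Proposition.** *Let $\Gamma$ be a countable group without the Haagerup property. There is an outer action of $\Gamma$ on a $\mathrm{III}_1$ factor with separable predual, no cocycle perturbation of which preserves a faithful normal state.*

*Proof.* Write $\Gamma=\mathbb F_\infty/H$ with $H\ne\{e\}$. The inclusion $L(H)\subset L(\mathbb F_\infty)$ is irreducible, and it is the crossed product by a free cocycle action of $\Gamma$.

Let $R_\infty$ be the injective III$_1$ factor, and put $M=L(H)\overline\otimes R_\infty$. Since $M$ is properly infinite, the 2-cocycle of the resulting cocycle action on $M$ is a coboundary [Su80]. We obtain an outer action of $\Gamma$ on $M$ with $\mathcal M\simeq L(\mathbb F_\infty)\overline\otimes R_\infty$.

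Suppose a lift $U$ preserves a faithful normal state $\varphi$ on $M$. Then $\{U_g\}''\simeq L(\Gamma)$ is contained in $\mathcal M_\varphi$, so it is the range of a faithful normal conditional expectation on $\mathcal M$.

The algebra $L(\mathbb F_\infty)\overline\otimes R_\infty$ has the Haagerup approximation property, and this property passes to such subalgebras [OT15]. Hence $L(\Gamma)$, and therefore $\Gamma$, has the Haagerup property. This is a contradiction. $\square$

**5.2. Remarks.** $1^\circ$ Theorem 0.1.$2^\circ$ fails for every factor $M$ of type III$_\lambda$, $0\le\lambda<1$, with separable predual. Choose $t$ such that $\sigma^\varphi_t$ generates an outer action of $\mathbb Z$.

An inner perturbation of $\sigma_t^\varphi$ that preserves a faithful normal state $\psi$ has the form $\mathrm{Ad}(w)\sigma^\psi_t$ with $w\in M_\psi$. It fixes $w$. If it were ergodic, $w$ would be a scalar, and then $M_\psi=\mathbb C$. This forces $M$ to be of type III$_1$ [L79].

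$2^\circ$ Theorem 0.2 fails for II$_\infty$ factors. If $\theta$ scales the trace by a constant different from $1$, there is a non-zero projection $p$ whose translates $\theta^n(p)$ are mutually orthogonal ([C73], [CT77]). Then $\sum_{n\in\mathbb Z}\theta^n(x)$ is fixed for every $x\in pMp$. The same applies to every inner perturbation of $\theta$.

$3^\circ$ We have not determined which outer actions on factors of type III$_\lambda$, $\lambda<1$, have ergodic perturbations when no invariant state is required. We also do not know exactly which non-amenable groups satisfy the conclusion of Theorem 0.1.$1^\circ$ for all their actions.
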